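\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{quotedtheorem}{Theorem}
\renewcommand{\thequotedtheorem}{\Alph{quotedtheorem}}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Av}{Av}

\title[Wigner bilayers and multilayers]{On Ground States of Wigner Bilayers and Multilayers and the Staggered Hexagonal Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider point charges that move freely in $\R^3$, interact through the Coulomb potential, and are neutralized by $N\ge2$ uniformly charged parallel planes at spacing $d$. We determine the ground states, among configurations of arbitrary horizontal period, for all $d\ge d_0$, where $d_0$ does not depend on $N$. The charges form one triangular lattice on each plane, and these lattices are stacked in the order $ABCABC\cdots$. For $N=2$ this proves the existence of the staggered hexagonal phase predicted by Goldoni--Peeters \cite{GP} and \v{S}amaj--Trizac \cite{ST}. For large $N$ it is a crystallization theorem for a three-dimensional Coulomb system with a lamellar background.
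\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Let $N\ge2$ and $d>0$, and let each of the planes
\[
 \Pi_i=\R^2\times\{id\},\qquad 1\le i\le N,
\]
carry the uniform surface charge $-1$. A \emph{configuration} is a set $\mathcal X\subset\R^3$ of unit point charges that is invariant under some lattice $\Gamma\subset\R^2\times\{0\}$ and consists of $N|\Gamma|$ orbits. Here $|\Gamma|$ is the covolume, so the system is neutral. The lattice $\Gamma$ is arbitrary, the points need not lie on the planes, and neutrality is not required plane by plane.

Write $\nu$ for the signed measure of the points and the planes. Since $r^{-1}=\int_0^\infty e^{-\pi tr^2}t^{-1/2}\dd t$, the Coulomb energy per particle is
\begin{equation}\label{eq:energy}
 \mathcal E(\mathcal X)=\frac1{2N}\int_0^\infty
 \left[\frac1{|\Gamma|}\int_{\R^3/\Gamma}\int_{\R^3}
 e^{-\pi t|u-v|^2}\dd\nu(v)\dd\nu(u)-N\right]\frac{\dd t}{\sqrt t}.
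\end{equation}
The term $-N$ removes the self-interactions. We study the problem
\begin{equation}\label{eq:problem}
 \inf_{\mathcal X}\mathcal E(\mathcal X).
\end{equation}

To describe the minimizers, we introduce the triangular lattice of covolume one and one of its deep holes:
\[
 \Lambda=a\operatorname{span}_{\Z}\left\{(1,0),\left(\tfrac12,\tfrac{\sqrt3}2\right)\right\},
 \qquad a=\left(\tfrac2{\sqrt3}\right)^{1/2},\qquad
 z=a\left(\tfrac12,\tfrac{\sqrt3}6\right).
\]
Then $3z\in\Lambda$, and the dual lattice $\Lambda^*$ is a rotation of $\Lambda$. The $ABC$ stack is
\[
 \mathcal S_N=\bigcup_{i=1}^N(\Lambda+iz)\times\{id\}.
\]
The configuration $\mathcal S_2$ is called the staggered hexagonal bilayer.

For $N=2$, problem \eqref{eq:problem} is the classical Wigner bilayer. It describes electrons in double quantum wells and counterions between charged plates, and bilayer crystals have been seen in ion traps \cite{Mitchell}. Goldoni--Peeters \cite{GP} compared five families of lattice structures, and \v{S}amaj--Trizac \cite{ST} refined the comparison through series expansions. Their phase diagrams end with the following prediction, for which they found $d_0\approx0.732$.

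\begin{conjecture}[Goldoni--Peeters \cite{GP}, \v{S}amaj--Trizac \cite{ST}]\label{conj}
Let $N=2$. There is $d_0$ such that $\mathcal S_2$ is the ground state for every $d>d_0$.
\end{conjecture}

This is an instance of the crystallization problem reviewed by Blanc--Lewin \cite{BL}. A comparison of candidate lattices does not exclude twisted or incommensurate layers, defects, or a transfer of charge between the planes. We exclude all of these, for any number of planes, and so prove Conjecture~\ref{conj}.

\begin{theorem}[Ground states at large spacing]\label{thm:main}
There is an absolute constant $d_0$ such that, for every $N\ge2$, every $d\ge d_0$ and every configuration $\mathcal X$,
\[
 \mathcal E(\mathcal X)\ge\mathcal E(\mathcal S_N).
\]
Equality holds if and only if $\mathcal X$ is the image of $\mathcal S_N$ under a horizontal rigid motion. Furthermore, the minimal energy is
\begin{align}
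 \mathcal E(\mathcal S_N)
 &=e_\Lambda+\sum_{n=1}^{N-1}\Bigl(1-\frac nN\Bigr)
 \sum_{\xi\in\Lambda^*\setminus\{0\}}
 \frac{e^{-2\pi nd|\xi|}}{|\xi|}\cos(2\pi n\,\xi\cdot z)\label{eq:value}\\
 &=e_\Lambda-\frac3a\Bigl(1-\frac1N\Bigr)e^{-2\pi ad}
 +O\bigl(e^{-2\sqrt3\pi ad}\bigr).\notag
\end{align}
Here
\[
 e_\Lambda=\frac12\int_0^\infty\Bigl(\Theta(t)-1-\frac1t\Bigr)\frac{\dd t}{\sqrt t},
 \qquad \Theta(t)=\sum_{\lambda\in\Lambda}e^{-\pi t|\lambda|^2}.
\]
\end{theorem}

A quantitative form is given in Theorem~\ref{thm:planes}. We do not compute $d_0$, and we do not treat the phases predicted at smaller spacing.

For one plane, Montgomery \cite{Mont} showed that $\Lambda$ minimizes every Gaussian energy among lattices. Cohn--Kumar \cite{CK} conjectured the same among all configurations, and this was recently proved in \cite{OAI}. We use the following special case, which is the only deep input of this paper.

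\begin{quotedtheorem}[OpenAI \cite{OAI}]\label{thm:UO}
Let $X\subset\R^2$ be a $\Gamma$-periodic set of density one. For every $t>0$,
\[
 \frac1{|\Gamma|}\sum_{x\in X/\Gamma}\ \sum_{x'\in X}e^{-\pi t|x-x'|^2}\ge\Theta(t).
\]
\end{quotedtheorem}

For uniqueness in Theorem~\ref{thm:UO}, see Faulhuber--Petersen \cite{FP}. Muratov--Simon \cite{MS} prove Wigner crystallization in one plane by a calibration, and Petrache--Serfaty \cite{PS} showed how universal optimality passes to Coulomb and Riesz energies. In three dimensions with a uniform background, Muratov--Novaga \cite{MN} proved that BCC is optimal among lattices.

The stacking problem has been studied when every layer is assumed to be a translate of one fixed lattice. Baernstein \cite{Baer} showed that the periodized Gaussian of $\Lambda$ is smallest at the deep holes, and B\'etermin--Petrache \cite{BP} compared the theta functions of such stacks. For short-range potentials, Theil \cite{Theil} proved planar crystallization by controlling distant pairs through nearest-neighbour strains and defects, and Flatley--Theil \cite{FT} extended this scheme to three dimensions. Section~\ref{sec:CB} adapts their idea to two layers without a hard core.

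The proof runs as follows. By Earnshaw's theorem, invoked for this purpose in \cite{ST}, the charges may be moved onto the planes. The interaction between layers is not small at long wavelengths, but there it becomes nonnegative once a part of the energy of each layer is added to it. The part left in each layer is still a positive mixture of Gaussians, and we deduce from Theorem~\ref{thm:UO} that it controls the strains and defects of that layer. At the remaining wavelengths, layers $n$ steps apart interact with strength about $\eps^n$, where $\eps=e^{-2\pi ad}$. The terms $n=1$ and $n=2$ force the $ABC$ order. The outer planes have a different chemical potential from the inner ones, and a commensuration inequality shows that this causes no transfer of charge.

Section~\ref{sec:prelim} introduces the distance of a layer from a triangular lattice. Section~\ref{sec:CB} proves the two-layer comparison, and Section~\ref{sec:stab} proves the stability of one layer. Theorem~\ref{thm:main} is proved in Section~\ref{sec:phase}.

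\section{Preliminaries and local triangular order}\label{sec:prelim}

The letters $c,C$ denote positive absolute constants. When a radius $R\ge10$ is present, $A\lesssim B$ means $A\le CR^CB$. Balls are open.

A \emph{layer} is a locally finite $\Gamma$-periodic set $X\subset\R^2$, possibly empty. Layers that occur together have a common period, and all choices below are made periodically. We use sums and integrals per unit area:
\[
 \Av_{x\in X}F(x)=\frac1{|\Gamma|}\sum_{x\in X/\Gamma}F(x),\qquad
 \langle F\rangle=\frac1{|\Gamma|}\int_{\R^2/\Gamma}F(p)\dd p.
\]
The density, the excess charge and the pair sums are
\[
 \rho(X)=\Av_{x\in X}1,\qquad q(X)=\rho(X)-1,\qquad
 S(g;X,Y)=\Av_{y\in Y}\sum_{x\in X}g(x-y).
\]
For radial $g$, the pair sum is symmetric in $X$ and $Y$.

A \emph{copy} is an image $L$ of $\Lambda$ under a rigid motion. Put $P_0(L)=L$, and let $P_1(L)$ be the set of deep holes of $L$. Thus $P_1(\Lambda)=(\Lambda+z)\cup(\Lambda-z)$.

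\begin{lemma}[Two points determine a copy]\label{lem:two}
Let $L,L'$ be copies and $\kappa\in\{0,1\}$. Suppose that two adjacent points $\lambda_0,\lambda_1\in L'$ lie within $\eta\le1/20$ of $P_\kappa(L)$. Then there is a rigid motion $A$ that maps $L'$ onto a translate of $L$ contained in $P_\kappa(L)$ and satisfies
\[
 |Ax-x|\le C\eta(1+|x-\lambda_0|).
\]
\end{lemma}

\begin{proof}
The distance between the two nearby points of $P_\kappa(L)$ differs from $a$ by at most $1/10$. The smallest distances in $P_1(L)$ are $a/\sqrt3$, $a$ and $2a/\sqrt3$, and the distance $a$ occurs only within one translate. So, for either $\kappa$, the two points are adjacent in one translate of $L$. Take for $A$ the orientation-preserving motion that sends $\lambda_0,\lambda_1$ to them.
\end{proof}

We say that a copy $L$ \emph{fits $X$ within $\delta$ on a ball $B$} if
\begin{itemize}
\item the points of $X\cap B$ have mutual distances at least $1/2$;
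\item every point of $X\cap B$ is within $\delta$ of $L$;
\item every point of $L\cap B$ is within $\delta$ of $X$.
\end{itemize}
Put $\delta_*=10^{-3}$. Let $\delta_R^X(p)$ be the least $\delta\le\delta_*$ for which some copy fits $X$ within $\delta$ on $B(p,R)$, and let $\delta_R^X(p)=\delta_*$ if there is none. The least value is attained, by compactness of the set of copies, and a copy attaining it is a \emph{best fit}. The number $\delta_R^X(p)$ can only increase when the ball is enlarged. We write $\delta_R^{X,Y}=\max\{\delta_R^X,\delta_R^Y\}$.

The \emph{disorder} of a layer is
\begin{equation}\label{eq:D}
 D(X)=\bigl\langle(\delta_{10}^X)^2\bigr\rangle
 +\Av_{x\in X}\#\{x'\in X:0<|x-x'|<\tfrac12\}+q(X)^2.
\end{equation}

\begin{lemma}[Order on large balls]\label{lem:large}
For layers $X,Y$ and $R\ge10$,
\begin{gather}
 \bigl\langle(\delta_R^X)^2\bigr\rangle\lesssim D(X),\label{eq:large}\\
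 \Av_{y\in Y}\delta_R^{X,Y}(y)^2\bigl(1+\#(X\cap B(y,R))\bigr)
 \lesssim D(X)+D(Y).\label{eq:count}
\end{gather}
In particular, $D(X)=0$ only if $X$ is a copy.
\end{lemma}

\begin{proof}
Let $\eta$ be the maximum of $\delta^X_{10}(p+w)$ over $w\in\Z^2$ with $|w|\le R+1$. We claim that
\[
 \delta_R^X(p)\le CR^2\eta.
\]
This is clear if $\eta\ge cR^{-2}$. Otherwise let $L_w$ be a best fit on $B(p+w,10)$. Apply Lemma~\ref{lem:two} to consecutive fits along a path of $O(R)$ steps in $\Z^2$. It follows that $L_w$ is the image of $L_0$ under a motion that displaces the points of $B(p,R+20)$ by at most $CR^2\eta$. Hence $L_0$ fits $X$ within $CR^2\eta$ on $B(p,R)$. Squaring and averaging gives \eqref{eq:large}.

Next cover $B(p,R)$ by $O(R^2)$ discs of radius $1/4$, with centres at fixed offsets from $p$. If one of them contains $k$ points of $X$, then $k^2\le1+2k(k-1)$, and $\langle k(k-1)\rangle\le D(X)$. Thus every periodic $F:\R^2\to[0,1]$ satisfies
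\begin{equation}\label{eq:F}
 \bigl\langle F\cdot\#(X\cap B(\cdot,R))^2\bigr\rangle\lesssim\langle F\rangle+D(X).
\end{equation}
Since $B(y,R)\subset B(p,R+1)$ for $p\in B(y,1)$, the left side of \eqref{eq:count} is at most
\[
 \Bigl\langle(\delta_{R+1}^{X,Y})^2\,\#(Y\cap B(\cdot,1))\,
 \bigl(1+\#(X\cap B(\cdot,R+1))\bigr)\Bigr\rangle.
\]
Now use \eqref{eq:F} for both layers, followed by \eqref{eq:large}.
\end{proof}

If $x\in X$ and $\delta^X_{10}(x)<\delta_*$, then $x$ has six \emph{neighbours} $x'$ at distance close to $a$. Put
\[
 s_{xx'}=|x-x'|-a,\qquad \sigma(x)=\sum_{x'}s_{xx'}.
\]

\begin{lemma}[The area identity]\label{lem:area}
Let $G$ be a periodic subset of $\{x\in X:\delta^X_{10}(x)<\delta_*\}$. Let $v(G)$ be the area fraction left uncovered by the Voronoi cells of $X$ centred in $G$. Then
\[
 \frac1{3a}\Av_{x\in G}\sigma(x)
 =-q(X)-v(G)+\Av_{x\in X\setminus G}1
 +O\Bigl(\Av_{x\in G}\delta^X_{10}(x)^2\Bigr).
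\]
\end{lemma}

\begin{proof}
The cell of $x\in G$ is a hexagon whose area is a smooth function of the six vectors $x'-x$. At the regular hexagon, symmetry makes the six gradients radial and of equal length, and a dilation determines this length. So the area is $1+\sigma(x)/(3a)+O(\delta^X_{10}(x)^2)$. The sum of these areas per unit area is $1-v(G)$.
\end{proof}

\section{The two-layer comparison}\label{sec:CB}

Fix layers $X,Y$ and $\kappa\in\{0,1\}$. For $y\in Y$ with $\delta_{10}^X(y)<\delta_*$, let $L_y$ be a best fit of $X$ on $B(y,10)$. For the other $y\in Y$, let $L_y$ be any copy with $y\in P_\kappa(L_y)$. The \emph{misfit} is defined by
\[
 \mu(y)=\dist(y,P_\kappa(L_y))<1,\qquad
 M_\kappa(X,Y)=\Av_{y\in Y}\mu(y)^2.
\]
Thus $M_0$ is small for eclipsed layers and $M_1$ is small for staggered layers.

\begin{proposition}[Replacing a layer by its local fits]\label{prop:CB}
There is an integer $m$ with the following property. Put
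\[
 \|g\|=\max_{|\alpha|\le2}\ \sup_{x\in\R^2}(1+|x|)^m|\partial^\alpha g(x)|.
\]
For every radial Schwartz function $g$ and $\kappa\in\{0,1\}$ there is a number $\beta_\kappa(g)$, with $|\beta_\kappa(g)|\le C\|g\|$, such that all layers $X,Y$ satisfy
\begin{equation}\label{eq:CB}
 \Bigl|S(g;X,Y)-\Av_{y\in Y}\sum_{\lambda\in L_y}g(\lambda-y)
 -\beta_\kappa(g)q(X)\Bigr|
 \le C\|g\|\bigl(D+\sqrt{DM}\bigr).
\end{equation}
Here $D=D(X)+D(Y)$ and $M=M_\kappa(X,Y)$.
\end{proposition}

It matters below that the error has no term of order $M$ alone.

\begin{proof}
By a dyadic radial partition of unity, it suffices to treat $g$ supported in $B(0,R)$ with $\|g\|_{C^2}\le1$, and to obtain constants of the form $CR^C$. Implied constants in this proof are of that form. Put $\eta_R=c/R$, with $c$ small.

\emph{Step 1: linearization.}
Call $y\in Y$ \emph{regular} if $\delta_{10R}^{X,Y}(y)<\eta_R$. By \eqref{eq:count}, the other points contribute $O(D)$ to both sums in \eqref{eq:CB}.

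Let $y$ be regular and write $\delta=\delta_{10R}^{X,Y}(y)$. By Lemma~\ref{lem:two}, $L_y$ fits $X$ within $CR\delta$ on $B(y,9R)$. So the points of $X$ near $y$ are $\lambda+u(\lambda)$, with $\lambda\in L_y$ and $|u|\le CR\delta$. If $w_y$ is a point of $P_\kappa(L_y)$ nearest to $y$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
 \sum_{x\in X}g(x-y)-\sum_{\lambda\in L_y}g(\lambda-y)
 =\sum_{\lambda\in L_y}\nabla g(\lambda-w_y)\cdot u(\lambda)
 +O\bigl(\delta^2+\delta\mu(y)\bigr).
\end{equation}
The errors add up to $O(D+\sqrt{DM})$ per unit area.

\emph{Step 2: reduction to bond lengths.}
For a copy $L$ and $w\in P_\kappa(L)$, consider the functional
\[
 \ell_w(u)=\sum_{\lambda\in L}\nabla g(\lambda-w)\cdot u(\lambda).
\]
It vanishes on translations by threefold symmetry about $w$. It vanishes on infinitesimal rotations about $w$ because $g$ is radial. For an edge $e=\{\lambda,\lambda'\}$ of the triangulation of $L$, put
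\[
 \dot s_e(u)=a^{-1}\bigl(u(\lambda)-u(\lambda')\bigr)\cdot(\lambda-\lambda').
\]
A triangle is infinitesimally rigid. Passing from triangle to triangle, we see that on $B(w,R)$ the field $u$ differs from an infinitesimal rigid motion by $O(\max_{e\subset B(w,2R)}|\dot s_e(u)|)$. By duality,
\[
 \ell_w(u)=\sum_{e\subset B(w,2R)}\gamma(w,e)\,\dot s_e(u),
 \qquad\sum_e|\gamma(w,e)|\lesssim1.
\]
Set $\gamma(w,e)=0$ for the other edges. All pairs $(L,w)$ are congruent. After averaging over the stabilizer of one pair, we may therefore assume that $\gamma$ is invariant under isometries.

If $L'\subset P_\kappa(L)$ is a translate of $L$, then
\[
 \gamma_0=\sum_{w\in L'}\gamma(w,e)=O(1)
\]
depends on neither $e$ nor $L'$, because the symmetries of $L$ act transitively on the pairs $(L',e)$.

For regular $y$, an edge $e\subset B(w_y,2R)$ of $L_y$ corresponds to a pair of neighbours $x,x'$ in
\[
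 G=\{x\in X:\delta_{10}^X(x)<\delta_*\},
\]
and $\dot s_e(u)=s_{xx'}+O(\delta^2)$. Let $\gamma_{xx'}$ be the sum of the coefficients that this pair receives from all regular $y$. Regular points are $1/2$-separated, so $|\gamma_{xx'}|\lesssim1$. Up to $O(D)$, the linear terms in \eqref{eq:taylor} add up to
\begin{equation}\label{eq:linear}
 \frac12\Av_{x\in G}\sum_{x'}\gamma_{xx'}s_{xx'}.
\end{equation}

\emph{Step 3: most coefficients equal $\gamma_0$.}
Call $x\in G$ \emph{perfect} if $\delta_{20R}^{X,Y}(x)<\eta_R$ and $\mu<\eta_R$ on $Y\cap B(x,3)$. The set $G$ is $1/2$-separated. By \eqref{eq:count} with the layers exchanged and Chebyshev's inequality, its non-perfect points have density $O(D+M)$.

Let $x$ be perfect, and let $L$ be a best fit of $X$ on $B(x,20R)$. Every $y\in Y\cap B(x,5R)$ is regular. By Lemma~\ref{lem:two}, its copy $L_y$ is mapped onto $L$ by a motion that displaces $B(x,10R)$ by at most $CR\eta_R$. The same lemma, applied to a best fit of $Y$, shows that a single translate $L'\subset P_\kappa(L)$ fits $Y$ within $CR\eta_R$ on $B(x,10R)$. If $c$ is small, then under these motions $w_y$ runs exactly once through each point of $L'\cap B(x,4R)$. Hence $\gamma_{xx'}=\gamma_0$ for all six neighbours $x'$.

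We have $|s_{xx'}|\le2\delta_{10}^X(x)$ and $\Av_{x\in G}\delta_{10}^X(x)^2\le CD$. By Cauchy--Schwarz, \eqref{eq:linear} equals
\[
 \frac{\gamma_0}2\Av_{x\in G}\sigma(x)+O\bigl(\sqrt{D(D+M)}\bigr).
\]
If $\delta_{11}^X(p)<\delta_*$, the point of $X$ nearest to $p$ lies in $G$. So Lemma~\ref{lem:large} bounds both $v(G)$ and the density of $X\setminus G$ by $CD$. Lemma~\ref{lem:area} now gives $\Av_{x\in G}\sigma(x)=-3aq(X)+O(D)$. This proves \eqref{eq:CB} with $\beta_\kappa(g)=-3a\gamma_0/2$.
\end{proof}

\begin{corollary}[Commensuration]\label{cor:comm}
With $D=D(X)+D(Y)$,
\[
 |q(X)-q(Y)|\le C\Bigl(D+\sqrt{D\bigl(M_1(X,Y)+M_1(Y,X)\bigr)}\Bigr).
\]
\end{corollary}

\begin{proof}
We use the Fourier kernel $e^{-2\pi i\xi\cdot x}$. Fix $g$ such that $\widehat g$ is smooth, radial and supported close to $|\xi|=a$, with $\widehat g(a)=0$ and $\widehat g\,'(a)=1$. By Poisson summation, $g$ sums to zero over every copy. So Proposition~\ref{prop:CB} approximates $S(g;X,Y)$ both by $\beta_1(g)q(X)$ and by $\beta_1(g)q(Y)$, with the stated error.

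It remains to see that $\beta_1(g)\ne0$. Take $X=\rho^{-1/2}\Lambda$ and $Y=\rho^{-1/2}(\Lambda+z)$, with $\rho=1+q$ close to one. Then $D+M_1(X,Y)=O(q^2)$ and
\[
 S(g;X,Y)=-3\rho^2\,\widehat g(a\sqrt\rho)=-\tfrac32aq+O(q^2).
\]
Thus $\beta_1(g)=-3a/2$.
\end{proof}

For layers $X_1,\ldots,X_N$, put $q_i=q(X_i)$ and $D_i=D(X_i)$. For $i\ne j$ put
\begin{equation}\label{eq:Mij}
 M_{ij}=\begin{cases}M_0(X_i,X_j),&3\mid i-j,\\ M_1(X_i,X_j),&3\nmid i-j,\end{cases}
 \qquad Z_i=D_i+\sum_{j:\,1\le|i-j|\le2}M_{ij}.
\end{equation}

\begin{lemma}[Propagation of the stacking order]\label{lem:chain}
If $n=|i-j|$ is a positive multiple of three, then
\[
 M_{ij}\le Cn^3\sum_{l=\min(i,j)}^{\max(i,j)}Z_l.
\]
\end{lemma}

\begin{proof}
All indices below lie between $i$ and $j$. Write $\mu_{ll'}$ for the misfit function in $M_{ll'}$. For $y\in X_j$, let $\eta(y)$ be the largest of the numbers
\[
 \delta_{30}^{X_l}(y),\qquad
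 \mu_{ll'}(y')\quad\bigl(1\le|l-l'|\le2,\ y'\in X_{l'}\cap B(y,5)\bigr).
\]
We claim that $\mu_{ij}(y)\le Cn\eta(y)$. We may assume $\eta(y)\le c/n$.

Let $L_l$ be a best fit of $X_l$ on $B(y,30)$. If $1\le|l-l'|\le2$, Lemma~\ref{lem:two} maps $L_{l'}$ onto one of the two translates forming $P_1(L_l)$, by a motion that displaces $B(y,5)$ by at most $C\eta(y)$. Let $z'$ be a vector from a point of $L_i$ to a deep hole. Composing the motions for consecutive indices, we find that near $y$ each $L_l$ is within $Cn\eta(y)$ of $L_i+\omega_lz'$, for some $\omega_l\in\Z/3\Z$. Moreover, any three consecutive $\omega_l$ are distinct. So $\omega_l$ has period three and $\omega_j=\omega_i=0$, which proves the claim.

The points $y\in X_j$ with $\delta_{30}^{X_j}(y)<\delta_*$ are $1/2$-separated, so each $y'$ is used by boundedly many of them. The other points have density at most $CD_j$. Together with \eqref{eq:count}, this gives $\Av_{y\in X_j}\eta(y)^2\le C\sum_l(Z_l+D_j)$, and the lemma follows.
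\end{proof}

\section{Stability of a single layer}\label{sec:stab}

Put $\Lambda_\rho=\rho^{-1/2}\Lambda$ and $\Lambda_0=\varnothing$. For a layer $X$ of density $\rho=1+q$, define
\[
 \Delta(g;X)=S(g;X,X)-S(g;\Lambda_\rho,\Lambda_\rho),\qquad G_t(x)=e^{-\pi t|x|^2}.
\]
Theorem~\ref{thm:UO} and scaling give $\Delta(G_t;X)\ge0$ for every $t>0$.

\begin{lemma}[An upper bound for the excess]\label{lem:upper}
For every radial Schwartz function $g$,
\[
 |\Delta(g;X)|\le C\|g\|D(X).
\]
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:CB} with $Y=X$ and $\kappa=0$. Here $\mu(y)\le\delta_{10}^X(y)$, so $M\le CD(X)$. Since $g$ is even,
\[
 \sum_{\lambda\in L_y}g(\lambda-y)=\sum_{\lambda\in\Lambda}g(\lambda)+O(\|g\|\mu(y)^2).
\]
Therefore
\begin{equation}\label{eq:single}
 S(g;X,X)=\rho\sum_{\lambda\in\Lambda}g(\lambda)+\beta_0(g)q+O(\|g\|D(X)).
\end{equation}
Subtract the same formula for $\Lambda_\rho$, whose disorder is at most $Cq^2$ for every $\rho\ge0$.
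\end{proof}

\begin{lemma}[A short-range potential that detects disorder]\label{lem:sticky}
There is a radial $V\in C_c^\infty(\R^2)$ such that every layer satisfies
\[
 \Delta(V;X)\ge cD(X)-Cq^2.
\]
\end{lemma}

\begin{proof}
Consider points with mutual distances greater than $a-2\alpha$. If six of them lie in the annulus $\bigl||x|-a\bigr|<\alpha$, then each of the six angular gaps is $\pi/3+O(\alpha)$. So consecutive ones have distance within $C_1\alpha$ of $a$, for an absolute $C_1\ge2$. Fix $\alpha<1/100$ so small that the annulus $\bigl||x|-a\bigr|\le C_1\alpha$ cannot contain seven such points.

For a large $A$ and a small $\tau\in(0,1)$, choose $V$ with
\begin{gather*}
 V(r)=A\quad(r\le a-2\alpha),\qquad V(r)\ge0\quad(r\le a-\alpha),\qquad
 V(r)=0\quad(r\ge a+\alpha),\\
 V(r)\ge-1-\tau(r-a)+(r-a)^2\quad(|r-a|<\alpha),
\end{gather*}
and with equality in the last line near $r=a$.

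Let $k(x)$ be the number of other points of $X$ at distance at most $a-2\alpha$ from $x$. A \emph{bond} is a pair $x,x'$ with $k(x)=k(x')=0$ and $|s_{xx'}|<\alpha$, where again $s_{xx'}=|x-x'|-a$. The number $b(x)$ of bonds at $x$ is at most six. Put
\[
 W(x)=k(x)+6-b(x)+\sum_{\text{bonds }xx'}s_{xx'}^2\ge0,\qquad
 \overline W=\Av_{x\in X}W(x).
\]
Charge each pair with $V<0$ that is not a bond to an endpoint $x$ with the larger value of $k$. Then $k(x)\ge1$. A set of diameter $1/2$ contains at most $k(x)+1$ points $x'$ with $k(x')\le k(x)$, so $x$ is charged at most $Ck(x)$ times. Since $V\ge-2$, a large $A$ gives
\begin{equation}\label{eq:sticky}
 I(X):=\Av_{x\in X}\Bigl(6+\sum_{x'\ne x}V(x-x')\Bigr)
 \ge\overline W-\tau\Av_{x\in X}\sum_{\text{bonds }xx'}s_{xx'}.
\end{equation}

Let $\eta(x)^2$ be the maximum of $W$ on $X\cap B(x,30)$, and let $G=\{x\in X:\eta(x)\le\eta_0\}$ for a small constant $\eta_0<1$. Fix $x\in G$. Every point of $X\cap B(x,30)$ has $k=0$ and six bonds. Around a point of $X\cap B(x,25)$, consecutive bonded points are bonded to each other, since otherwise one of them would see seven points in the larger annulus. Hence each bond in $B(x,25)$ has a triangle of bonds on each side, with side lengths $a+O(\eta(x))$.

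Start from one triangle at $x$ and cross boundedly many edges. We obtain a copy $L$ such that each point of $L\cap B(x,14)$ is within $C\eta(x)$ of a point of $X$. Every point of $B(x,12)$ is within $0.7$ of one of these points of $X$, and they have $k=0$. So $X$ has no further points in $B(x,12)$. Thus
\[
 \delta_{12}^X(x)\le C\eta(x)<\delta_*\qquad(x\in G),
\]
and the bonds at $x$ join it to its six neighbours.

The points with $k=0$ are separated. Therefore the density of $X\setminus G$ and the sum $\Av_{x\in G}\eta(x)^2$ are both at most $C\overline W$. The cell of $x\in G$ lies in $B(x,1)$, so
\[
 D(X)-q^2\le C\overline W+v(G).
\]
By Lemma~\ref{lem:area}, the last term of \eqref{eq:sticky}, with its sign, equals $3a\tau(q+v(G))+O(\tau\overline W)$. For small fixed $\tau$ we obtain
\[
 I(X)\ge3a\tau q+c\bigl(D(X)-q^2\bigr).
\]
Finally, $I(\Lambda_\rho)\le3a\tau q+Cq^2$. This follows from Taylor's formula for small $q$, and from $I(\Lambda_\rho)\le C(1+\rho^2)$ otherwise. Since $\Delta(V;X)=I(X)-I(\Lambda_\rho)$, the lemma is proved.
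\end{proof}

\begin{proposition}[Gaussian energies control disorder]\label{prop:stab}
Every layer satisfies
\[
 D(X)\le C\int_1^2\Delta(G_t;X)\dd t+Cq(X)^2.
\]
\end{proposition}

\begin{proof}
Consider the functions $V_\phi=\int_1^2\phi(t)G_t\dd t$, where $\phi$ is bounded and may change sign. Their closure in Schwartz space contains $G_t$ for $1\le t\le2$. It therefore contains the $t$-derivatives at $t=1$, which are multiples of $|x|^{2k}e^{-\pi|x|^2}$. These span the radial Hermite functions, so the closure contains every radial Schwartz function.

Choose $\phi$ with $\|V-V_\phi\|$ so small that Lemmas~\ref{lem:upper} and~\ref{lem:sticky} give $\Delta(V_\phi;X)\ge cD(X)-Cq^2$. Because $\Delta(G_t;X)\ge0$, we also have
\[
 \Delta(V_\phi;X)\le\|\phi\|_\infty\int_1^2\Delta(G_t;X)\dd t.\qedhere
\]
\end{proof}

\section{The staggered hexagonal phase}\label{sec:phase}

We first consider configurations on the planes,
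\begin{equation}\label{eq:onplanes}
 \mathcal X=\bigcup_{i=1}^NX_i\times\{id\},\qquad\sum_{i=1}^Nq_i=0.
\end{equation}
Throughout, $d\ge1$ and $\eps=e^{-2\pi ad}$. Define
\[
 K_n(\xi)=\frac{e^{-2\pi nd|\xi|}}{|\xi|}\quad(n\ge1),\qquad
 K_0=2\sum_{n\ge1}(-1)^{n-1}K_n.
\]
Fix a smooth radial $\chi:\R^2\to[0,1]$ that vanishes for $|\xi|\le0.9a$ and equals one for $|\xi|\ge a$. Define radial Schwartz functions $g_n$ by $\widehat g_n=\chi K_n$, and put
\[
 U_n(y)=\sum_{\lambda\in\Lambda}g_n(\lambda-y)
 =\sum_{\xi\in\Lambda^*\setminus\{0\}}K_n(\xi)\cos(2\pi\xi\cdot y).
\]
Each derivative of $K_n$ costs at most a factor $Cnd$ on the support of $\chi$. Hence
\begin{equation}\label{eq:gn}
 \|g_0\|\le C\eps^{0.8},\qquad\|g_n\|\le C\eps^{0.8n}\quad(n\ge1).
\end{equation}

\begin{lemma}[Removal of the long wavelengths]\label{lem:split}
For large $d$, every configuration \eqref{eq:onplanes} satisfies
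\[
 2N\bigl(\mathcal E(\mathcal X)-\mathcal E(\mathcal S_N)\bigr)
 \ge c\sum_iD_i+\sum_{i,j}T_{ij},
\]
where $T_{ij}=S(g_n;X_i,X_j)-U_n(nz)$ with $n=|i-j|$.
\end{lemma}

\begin{proof}
For $\xi\in\Gamma^*$ put $\widehat X_j(\xi)=\Av_{x\in X_j}e^{-2\pi i\xi\cdot x}$. Poisson summation turns \eqref{eq:energy} into
\begin{equation}\label{eq:fourier}
 2N\mathcal E=\int_0^\infty\Bigl[\sum_{i,j}\frac{e^{-\pi td^2(i-j)^2}}t
 \Bigl(q_iq_j+\sum_{\xi\ne0}e^{-\pi|\xi|^2/t}\,\widehat X_i\overline{\widehat X_j}\Bigr)-N\Bigr]
 \frac{\dd t}{\sqrt t}.
\end{equation}
We use the integrals
\[
 \int_0^\infty\frac{e^{-\pi th^2}-1}{t^{3/2}}\dd t=-2\pi|h|,\qquad
 \int_0^\infty\frac{e^{-\pi th^2-\pi|\xi|^2/t}}{t^{3/2}}\dd t
 =\frac{e^{-2\pi|h||\xi|}}{|\xi|}.
\]
By neutrality, the terms $q_iq_j$ contribute
\begin{equation}\label{eq:capacitor}
 Q=-2\pi d\sum_{i,j}|i-j|q_iq_j
 =4\pi d\sum_{l=1}^{N-1}(q_1+\cdots+q_l)^2\ge\pi d\sum_iq_i^2.
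\end{equation}

Let $\vartheta(t)=\sum_{n\in\Z}(-1)^ne^{-\pi td^2n^2}$. Then $0<\vartheta<1$ by Jacobi's product formula, and $\vartheta(t)>0.9$ for $t\ge1$. In the remaining diagonal terms of \eqref{eq:fourier}, and in $N=\sum_i(1+q_i)$, split $1=\vartheta+(1-\vartheta)$. This gives
\begin{equation}\label{eq:split}
\begin{aligned}
 2N\mathcal E={}&Q+\sum_i e(1+q_i)
 +\sum_i\int_0^\infty\vartheta(t)\Delta(G_t;X_i)\frac{\dd t}{\sqrt t}\\
 &+\sum_{\xi\ne0}\sum_{i,j}K_{|i-j|}(\xi)\widehat X_i(\xi)\overline{\widehat X_j(\xi)}
 -N\int_0^\infty(1-\vartheta(t))\frac{\dd t}{\sqrt t},
\end{aligned}
\end{equation}
where
\[
 e(\rho)=\int_0^\infty\vartheta(t)\,f(\rho/t)\sqrt t\dd t,\qquad
 f(r)=r\bigl(\Theta(1/r)-1-r\bigr),\quad f(0)=0.
\]
Since $\Theta(1/r)=r\Theta(r)$, the function $f''$ is bounded and decays exponentially. Thus $|e''(\rho)|\le C\rho^{-1/2}$, uniformly in $d$. Taylor's formula and neutrality yield
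\[
 \sum_ie(1+q_i)\ge Ne(1)-C\sum_iq_i^2.
\]
By \eqref{eq:capacitor}, Theorem~\ref{thm:UO} and Proposition~\ref{prop:stab}, the first line on the right of \eqref{eq:split} is at least $Ne(1)+c\sum_iD_i$ when $d$ is large. For $\mathcal S_N$ it equals $Ne(1)$.

Now put $r=e^{-2\pi d|\xi|}$. Then
\[
 |\xi|\bigl(K_{|i-j|}(\xi)\bigr)_{i,j}=\bigl(r^{|i-j|}\bigr)_{i,j}-\frac{1-r}{1+r}\,\mathrm{Id}.
\]
This matrix is positive semidefinite, because $(1-r)/(1+r)$ is the minimum of the Poisson kernel $\sum_{n\in\Z}r^{|n|}e^{in\theta}$. So inserting $\chi(\xi)$ can only decrease the sum over $\xi$ in \eqref{eq:split}, which then becomes $\sum_{i,j}S(g_{|i-j|};X_i,X_j)$. For $\mathcal S_N$ all frequencies lie in $\Lambda^*$, where $\chi=1$ away from the origin. The sum is then $\sum_{i,j}U_{|i-j|}(|i-j|z)$, and subtraction proves the lemma.
\end{proof}

\begin{lemma}[The registry potential]\label{lem:registry}
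For large $d$, all $n\ge1$ and all $y\in\R^2$,
\begin{align*}
 U_n(y)-U_n(z)&\ge c\,\eps^n\dist(y,P_1(\Lambda))^2,\\
 U_n(y)-U_n(0)&\ge-C\eps^n\dist(y,\Lambda)^2.
\end{align*}
\end{lemma}

\begin{proof}
The shortest vectors of $\Lambda^*$ are $\pm\xi_1,\pm\xi_2,\pm(\xi_1+\xi_2)$. They contribute
\[
 \frac{\eps^n}a\Bigl(\bigl|1+e^{2\pi i\xi_1\cdot y}+e^{-2\pi i\xi_2\cdot y}\bigr|^2-3\Bigr)
\]
to $U_n(y)$. The sum inside the modulus vanishes exactly on $P_1(\Lambda)$, and its real differential is invertible there. The rest of $U_n$ has $C^2$ norm at most $C\eps^{\sqrt3n}$. By symmetry it is constant on $P_1(\Lambda)$ and has zero gradient there. This proves the first inequality. The second follows from $\nabla U_n(0)=0$ and $\|U_n\|_{C^2}\le C\eps^n$.
\end{proof}

\begin{theorem}[The quantitative comparison on the planes]\label{thm:planes}
There are absolute constants $d_0$ and $c>0$ such that, for $N\ge2$ and $d\ge d_0$, every configuration \eqref{eq:onplanes} satisfies
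\[
 \mathcal E(\mathcal X)-\mathcal E(\mathcal S_N)
 \ge\frac cN\Bigl(\sum_iD_i+\sum_{1\le|i-j|\le2}\eps^{|i-j|}M_{ij}\Bigr).
\]
\end{theorem}

\begin{proof}
We estimate the terms $T_{ij}$ of Lemma~\ref{lem:split}. All sums are over ordered pairs. By \eqref{eq:single}, \eqref{eq:gn} and neutrality,
\begin{equation}\label{eq:Tii}
 \sum_iT_{ii}\ge-C\eps^{0.8}\sum_iD_i.
\end{equation}

Let $n=|i-j|\ge1$ and $D_{ij}=D_i+D_j$. Apply Proposition~\ref{prop:CB}, with $\kappa$ as in \eqref{eq:Mij}, and put
\[
 J_{ij}=\beta_\kappa(g_n)q_i+U_n(nz)q_j.
\]
If $3\nmid n$, then $U_n(nz)=U_n(z)$, and Lemma~\ref{lem:registry} gives
\begin{equation}\label{eq:Tstag}
\begin{aligned}
 T_{ij}-J_{ij}
 &\ge c\eps^nM_{ij}-C\eps^{0.8n}\bigl(D_{ij}+\sqrt{D_{ij}M_{ij}}\bigr)\\
 &\ge\tfrac c2\eps^nM_{ij}-C\eps^{0.6n}D_{ij}.
\end{aligned}
\end{equation}
If $3\mid n$, we get $T_{ij}-J_{ij}\ge-C\eps^{0.8n}(D_{ij}+M_{ij})$ instead. A given index lies between $i$ and $j$ for $O(n)$ pairs with $|i-j|=n$. Hence Lemma~\ref{lem:chain} yields
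\begin{equation}\label{eq:Tecl}
 \sum_{\substack{i\ne j\\3\mid i-j}}(T_{ij}-J_{ij})
 \ge-C\sum_{n\ge3}n^4\eps^{0.8n}\sum_lZ_l\ge-C\eps^{2.4}\sum_lZ_l.
\end{equation}

It remains to bound the terms that are linear in the charges. By neutrality,
\[
 \Bigl|\sum_{(i,j):\,|i-j|=n}q_i\Bigr|\le2n\max_i|q_i|,\qquad
 \max_i|q_i|\le\sum_{i=1}^{N-1}|q_{i+1}-q_i|.
\]
Both coefficients in $J_{ij}$ depend only on $n$ and are $O(\eps^{0.8n})$. So Corollary~\ref{cor:comm} gives
\begin{equation}\label{eq:J}
\begin{aligned}
 \Bigl|\sum_{i\ne j}J_{ij}\Bigr|
 &\le C\eps^{0.8}\sum_{|i-j|=1}\bigl(D_{ij}+\sqrt{D_{ij}M_{ij}}\bigr)\\
 &\le C\eps^{0.5}\sum_iD_i+C\eps^{1.1}\sum_{|i-j|=1}M_{ij}.
\end{aligned}
\end{equation}

Insert \eqref{eq:Tii}--\eqref{eq:J} into Lemma~\ref{lem:split}. We obtain
\begin{align*}
 2N\bigl(\mathcal E(\mathcal X)-\mathcal E(\mathcal S_N)\bigr)
 \ge{}&(c-C\eps^{0.5})\sum_iD_i+(c\eps-C\eps^{1.1})\sum_{|i-j|=1}M_{ij}\\
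 &+(c\eps^2-C\eps^{2.4})\sum_{|i-j|=2}M_{ij}.
\end{align*}
No constant depends on $N$ or $\Gamma$, so it suffices to take $\eps$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For configurations on the planes, the inequality is Theorem~\ref{thm:planes}. Suppose that equality holds. Then $D_i=0$, so each $X_i$ is a copy. For $1\le|i-j|\le2$ we have $M_{ij}=0$, so by Lemma~\ref{lem:two} $X_j$ is one of the two translates forming $P_1(X_i)$. After a rigid motion, $X_i=\Lambda+iz$ for all $i$, or $X_i=\Lambda-iz$ for all $i$. These two stacks differ by a rotation through $\pi$.

Now let $\mathcal X$ be any configuration, and move one $\Gamma$-orbit while the others stay fixed. Up to a positive factor and an additive constant, the energy is the periodic electrostatic potential of the other orbits and the planes, evaluated at the moving point. This potential is harmonic away from the charges and the planes, and it is continuous across the planes. It tends to $+\infty$ at the other point charges. It also tends to $+\infty$ as the height tends to $\pm\infty$, since the remaining system has negative total charge. By the minimum principle, it attains its minimum on one of the planes. Moving the orbits there one at a time does not increase the energy, which proves the inequality in general.

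Suppose that a minimizer has an orbit off the planes. Move all other such orbits onto the planes as above; the result is still a minimizer. The last orbit sits at a minimum of its potential at a point where the potential is harmonic. So the potential is constant on that component of $\R^3\setminus\bigcup_i\Pi_i$, and hence on a plane bounding it. We thus obtain infinitely many minimizers on the planes that differ only in one layer. This contradicts the first paragraph, because $N\ge2$ and any other layer determines the stack up to two choices.

Finally, \eqref{eq:value} is \eqref{eq:fourier} for $\mathcal S_N$ with $\Gamma=\Lambda$. Its second line follows by keeping $n=1$ and the six shortest vectors of $\Lambda^*$, for which $\cos(2\pi\xi\cdot z)=-1/2$. Theorem~\ref{thm:main} is proved.
\end{proof}

\end{document}
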